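\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\newcommand\cE{\mathcal{E}}
\newcommand\ep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ul{u_{\mathrm{lin}}}

\begin{document}

\title[Large data scattering on AH manifolds]{Large data scattering for the shifted wave equation on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the defocusing shifted wave equation on non-trapping asymptotically hyperbolic manifolds, with no smallness or symmetry assumption on the data. For the cubic equation in dimension three and the quintic equation in dimension two, we prove global existence for all data in $H^\mu\times H^{\mu-1}$, for every $\mu$ above the scaling exponent $1/2$. If the manifold carries strictly convex functions, which is automatic for surfaces, these solutions scatter and obey a polynomial space-time bound. The proof combines a weighted Strichartz estimate, in which the weight enters only through its flux across light cones, with a Morawetz estimate that is linear in the energy. In these two dimensions the latter also gives scattering of all finite energy solutions for every power $1<p\le 1+\frac4{n-1}$.
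\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This paper is about large solutions of the defocusing shifted wave equation
\begin{equation}\label{NLW}
\partial_t^2u-\Delta_gu-\rho^2u+|u|^{p-1}u=0,\qquad u(0)=u_0,\quad\partial_tu(0)=u_1,
\end{equation}
where $u$ is real valued, $(M,g)$ is an asymptotically hyperbolic manifold of dimension $n\ge2$, and $\rho=(n-1)/2$. We ask whether the known small data theory survives when the smallness is dropped and the regularity is left as it is.

\subsection{Background on small and large data}
On $\R^n$, small solutions of equations with a power nonlinearity are global above the Strauss exponent \cite{GLS}. On $\mathbb H^n$ the dispersion is stronger and the critical power is $1$; see \cite{T,APV,SSW}. Sire, Sogge, Wang and Zhang \cite{SSWZ} carried this over to non-trapping asymptotically hyperbolic manifolds. They obtained global solutions for $1<p<1+\frac4{n-1}$ and small data of regularity $\mu>\frac{n+1}2(\frac12-\frac1{p+1})$. The conformal power $p=1+\frac4{n-1}$, where this threshold equals $1/2$, was treated in \cite{SSWZ2}, and positive masses in \cite{DW}, again for small data.

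For large data, the closest results that we know of concern constant curvature. Shen and Staffilani \cite{SS} proved a Morawetz estimate on $\mathbb H^n$, following \cite{IS}, and deduced scattering at the energy level. Ma \cite{Ma} reached every $\mu>1/2$ at the conformal power on $\mathbb H^n$, $n\geq3$, for radial data. Both arguments use explicit multipliers whose zeroth order term has a good sign.

Without symmetry, low regularity is already difficult for the cubic equation on $\R^3$. Global existence was proved for $\mu\geq3/4$ in \cite{KPV,GP,BC} and for $\mu>13/18$ by Roy \cite{Roy}. The range $\mu>1/2$ is conjectured in \cite{Tz}, and the problem is ill-posed below $1/2$ \cite{LS}. For radial data Dodson obtained $\mu>1/2$ in \cite{D1} and $\mu=1/2$ in \cite{D2}. For the cubic Schr\"odinger equation, the non-radial range $\mu>1/2$ was recently reached by Su and Zhao \cite{SZ}.

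\subsection{The setting}
Let $M$ be the interior of a compact connected manifold with boundary, and suppose that $g=x^{-2}(dx^2+h(x))$ near the boundary. Here $x$ is a boundary defining function and $h(x)$ is a smooth family of metrics on the boundary. Put
\[
H=-\Delta_g-\rho^2,\qquad P=\sqrt H,\qquad \Box=\partial_t^2+H .
\]
Throughout, we work under the hypotheses of \cite{SSWZ}:

\smallskip
\noindent{\bf (S)} \emph{$M$ is non-trapping, $H$ has no eigenvalue, and $0$ is not a resonance of $H$.}
\smallskip

\noindent For scattering we also use the following condition.

\smallskip
\noindent{\bf (C)} \emph{Every compact subset of $M$ has a neighbourhood on which some smooth function has positive definite Hessian.}
\smallskip

\noindent For $n=2$, (C) follows from non-trapping. This is the theorem of Betel\'u, Gulliver and Littman \cite{BGL} (see \cite[Lemma 2.2]{PSUZ}), applied to the strictly convex sets $\{x\ge\epsilon\}$. In any dimension (C) holds if $M$ is simply connected and has nonpositive curvature, or no focal points \cite[Lemma 2.1]{PSUZ}. It does not exclude conjugate points.

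Write $u[t]=(u(t),\partial_tu(t))$. For $1/2\le\mu\le1$, let $\cH^\mu$ be the completion of $C_c^\infty\times C_c^\infty$ in the norm
\[
\|(u_0,u_1)\|_{\cH^\mu}^2=\|\la P\ra^{\mu-1}Pu_0\|_{2}^2+\|\la P\ra^{\mu-1}u_1\|_{2}^2 .
\]
It contains $H^\mu\times H^{\mu-1}$ and the data space of \cite{SSWZ}, and $\cH^1$ is the energy space. We say that $u$ \emph{scatters} in $\cH^\mu$ if there are solutions $u_\pm$ of $\Box u_\pm=0$ with $\|u[t]-u_\pm[t]\|_{\cH^\mu}\to0$ as $t\to\pm\infty$.

\subsection{The main result about the Morawetz estimate}
The energy of \eqref{NLW} is $E=\frac12\|u[t]\|_{\cH^1}^2+\frac1{p+1}\|u(t)\|_{p+1}^{p+1}$.

\begin{theorem}[Finite energy data]\label{thm:energy}
Assume {\rm(S)} and {\rm(C)}. Let $n\ge2$, $1<p\le1+\frac4{n-1}$ and $(n-2)p\le n$. For all data in $\cH^1$, the solution of \eqref{NLW} is global, scatters in $\cH^1$, and satisfies
\begin{equation}\label{mor}
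\int_\R\int_M|u|^{p+1}\,dz\,dt\le C(M,p)\,E .
\end{equation}
\end{theorem}

For $n=2,3$ this covers all the powers in \cite{SSWZ}, together with the endpoint.

\subsection{The main result about rough data}

\begin{theorem}[Data above the scaling regularity]\label{thm:main}
Assume {\rm(S)}. Let $(n,p)$ be $(3,3)$ or $(2,5)$, and let $1/2<\mu\le1$. For every $(u_0,u_1)\in\cH^\mu$, the problem \eqref{NLW} has a unique solution with $u[\cdot]\in C(\R;\cH^\mu)$ and $u\in L^{p+1}_{\rm loc}(\R;L^{p+1})$. There are constants $C=C(M,\mu)$ and $\gamma=\gamma(\mu)$ such that
\begin{equation}\label{main1}
\|u\|_{L^{p+1}([-T,T]\times M)}\le C\big(1+T+\|(u_0,u_1)\|_{\cH^\mu}\big)^\gamma .
\end{equation}
If {\rm(C)} holds, and in particular whenever $n=2$, then $u$ scatters in $\cH^\mu$ and
\begin{equation}\label{main2}
\|u\|_{L^{p+1}(\R\times M)}\le C\big(1+\|(u_0,u_1)\|_{\cH^\mu}\big)^\gamma .
\end{equation}
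\end{theorem}

\begin{remark}
We do not reach the critical value $\mu=1/2$. The proof of Theorem \ref{thm:main} uses that the nonlinearity is a polynomial, which restricts it to $n=2,3$. We also do not know whether (C) can be removed when $n=3$.
\end{remark}

We use the almost conservation scheme of \cite{CKSTT} and an induction on frequency in the spirit of \cite{D1,SZ}. Three further points make the argument work.

First, a potential $|v|^{p-1}$ is a small perturbation of $\Box$ at frequency $N$, over all time, once the flux of $|v|^{p+1}$ across every light cone is much smaller than $N$. The energy of $v$ bounds this flux. The use of the flux for global regularity goes back to J\"orgens \cite{J}; for weighted $L^2$ estimates with other classes of time-dependent weights, see \cite{KS}.

Second, all frequency decompositions of the solution are made in the time variable. They commute with $\Box$, are bounded on every $L^a$, and behave exactly under products. This avoids the difficulty with spatial Littlewood--Paley theory met in \cite{SSWZ}.

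Third, rough data require a Morawetz bound that is polynomial in the energy. A convex function gives such a bound only up to a compactly supported error with no sign. We remove the error by compactness and unique continuation, as in \cite{DLZ}; see \cite{RT} for the linear theory. We normalize at a well chosen time, and this keeps the constant independent of the energy.

\medskip
\emph{Notation.} We write $A\lesssim B$ for $A\le CB$, and $\la t\ra=(1+t^2)^{1/2}$. The norm $\|\cdot\|_a$ is that of $L^a(M)$ or of $L^a(\R\times M)$, according to the function. We set
\[
q=\frac{2(n+1)}{n-1},\qquad\theta=\frac2{n+1}=1-\frac2q .
\]
The free solution with data $u[0]$ is $\ul$, and $\Box^{-1}f=\int_{-\infty}^tP^{-1}\sin((t-t')P)f(t')\,dt'$. Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\varphi(\sigma)=\chi(\sigma)-\chi(2\sigma)$ and $S_\lambda=\chi(D_t/\lambda)$. The \emph{spectrum} of a function on $\R\times M$ is the support of its Fourier transform in $t$. Since $M$ has bounded geometry, the usual Sobolev embeddings and $L^a$ elliptic estimates hold.

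\medskip
\emph{Organization of this paper.} Section 2 collects the known facts that we need. Section 3 contains the weighted Strichartz estimates and the local theory, Section 4 the Morawetz estimate, and Section 5 the a priori estimate for rough solutions. Both theorems are proved in Section 6.

\section{The spectral measure}

Let $dE(\sigma)$ be the spectral measure of $P$, and let $d=d(z,z')$ be the Riemannian distance. The following is due to Chen and Hassell \cite{CH}; see also \cite[Proposition 2.1 and Lemma 2.1]{SSWZ}.

\begin{proposition}\label{prop:CH}
Assume {\rm(S)}. For $0<\sigma\le2$ and $2<a<\infty$,
\begin{equation}\label{low}
\|dE(\sigma)\|_{L^{a'}\to L^a}\lesssim\sigma^2 .
\end{equation}
For $\sigma\ge1/2$ there is a finite pseudodifferential partition $\mathrm{Id}=\sum_kQ_k(\sigma)$ such that
\[
(Q_k(\sigma)dE(\sigma)Q_k(\sigma)^*)(z,z')=\sigma^{n-1}\sum_\pm e^{\pm i\sigma d}a_\pm(\sigma;z,z')+b(\sigma;z,z'),
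\]
where $|\partial_\sigma^ja_\pm|\lesssim\sigma^{-j}(1+\sigma d)^{-\rho}$ and $|\partial_\sigma^jb|\lesssim\sigma^{-j-l}e^{-\rho d}$ for all $j$ and $l$.
\end{proposition}

By \eqref{low} and the Sobolev embedding,
\begin{equation}\label{PS}
\|f\|_a\lesssim\|Pf\|_2,\qquad 2<a<\infty,\quad (n-2)a\le2n .
\end{equation}
We also use the following case of \cite[Theorem 1.1]{SSWZ}:
\begin{equation}\label{sub}
\|e^{itP}f\|_{a}\lesssim\|\la P\ra^{1/2}f\|_2,\qquad 2<a<q .
\end{equation}

For $\lambda\ge1$ put $B_k=\int\varphi(\sigma/\lambda)Q_k(\sigma)\,dE(\sigma)$, so that $\sum_kB_k=\varphi(P/\lambda)$. By \cite[Lemma 5.3]{HZ} and \cite[Section 3]{SSWZ}, the $B_k$ are uniformly bounded on $L^2$, and
\[
B_ke^{itP}B_k^*=\int e^{it\sigma}\varphi(\sigma/\lambda)^2Q_k(\sigma)\,dE(\sigma)\,Q_k(\sigma)^* .
\]
Integrating by parts in $\sigma$, we bound the kernel of this operator by
\[
C_l\lambda^n(1+\lambda d)^{-\rho}\la\lambda(|t|-d)\ra^{-l}+C_l\lambda^{-l}\la t\ra^{-l}e^{-\rho d}.
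\]
Since $\lambda|t|\lesssim(1+\lambda d)\la\lambda(|t|-d)\ra$, it follows that
\begin{equation}\label{kernel}
|t|^\rho\,|(B_ke^{itP}B_k^*)(z,z')|\lesssim\lambda^{\frac{n+1}2}\la\lambda(|t|-d)\ra^{-2}.
\end{equation}

\section{Weighted Strichartz estimates}

For a function $A\ge0$ on $\R\times M$, define its \emph{flux} by
\[
[A]=\sup\Big\{\int_MA(\phi(z),z)\,dz:\ \phi:M\to\R\text{ is $1$-Lipschitz}\Big\}.
\]
The graphs allowed here include the time slices and the cones $t=t'\pm d(z,z')$. No smoothness of $d$ is needed, so conjugate points cause no trouble.

\subsection{The dyadic estimate}

\begin{proposition}\label{prop:dyadic}
For $\lambda\ge1$ and $A\geq0$,
\[
\iint A^\theta|e^{itP}\varphi(P/\lambda)f|^2\lesssim\lambda\,\min\big(\lambda^{-1}[A],\|A\|_1\big)^\theta\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Denote the minimum by $m$. By monotone convergence we may assume that $A$ vanishes off a bounded set, and is bounded above and below where it is nonzero. For $-1\le\operatorname{Re}\omega\le\rho$, let $T_\omega$ be convolution in time with
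\[
\Gamma(\omega+1)^{-1}\,t_+^\omega\,B_ke^{itP}B_k^*,
\]
and consider the analytic family $A^{\frac{\omega+1}{n+1}}T_\omega A^{\frac{\omega+1}{n+1}}$ on $L^2(\R\times M)$.

When $\operatorname{Re}\omega=-1$, the Fourier transform of $t_+^\omega/\Gamma(\omega+1)$ is bounded. Conjugating by the unitary group, we see that the norm is at most $Ce^{C|\operatorname{Im}\omega|}$.

When $\operatorname{Re}\omega=\rho$, both weights have modulus $A^{1/2}$. By \eqref{kernel} and Schur's test with the test function $A^{1/2}$, the norm is at most
\[
Ce^{C|\operatorname{Im}\omega|}\lambda^{\frac{n+1}2}\sup_{t',z'}\iint\frac{A(t,z)\,dz\,dt}{\la\lambda(|t-t'|-d(z,z'))\ra^{2}}\lesssim e^{C|\operatorname{Im}\omega|}\lambda^{\frac{n+1}2}m .
\]
To get the bound $\lambda^{-1}[A]$ for the integral, foliate by the graphs $t=t'\pm d(z,z')+\mathrm{const}$.

Stein interpolation gives $\|A^{\theta/2}T_0A^{\theta/2}\|\lesssim\lambda m^\theta$. The operator $T_0+T_0^*$ is convolution with $B_ke^{itP}B_k^*$. We conclude by $TT^*$ and by summing over $k$.
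\end{proof}

\subsection{Unweighted estimates and the local theory}

\begin{proposition}\label{prop:Str}
For $2<a\le q$,
\begin{equation}\label{Str}
\|\ul\|_a\lesssim\|u[0]\|_{\cH^{1/2}},\qquad
\|\Box^{-1}f\|_a+\Big\|\int_\R e^{-itP}P^{-1/2}f\,dt\Big\|_2\lesssim\|f\|_{a'} .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that $\|e^{itP}P^{-1}\la P\ra^{1/2}f\|_a\lesssim\|f\|_2$. Indeed, this implies the same bound for $e^{itP}P^{-1/2}$, and the rest follows by duality and the Christ--Kiselev lemma \cite{CK}.

For the part $1-\chi(P)$ and $a<q$ we use \eqref{sub}. For $a=q$, the supremum over $\|A\|_1=1$ in Proposition \ref{prop:dyadic} gives $\|e^{itP}\varphi(P/\lambda)f\|_q\lesssim\lambda^{1/2}\|f\|_2$. This function has spectrum in $[\lambda/2,2\lambda]$, so the dyadic pieces sum in $\ell^2$ by the Littlewood--Paley inequality in $t$.

For the part $\chi(P)$, \eqref{low} gives $\|dE(\sigma)f\|_a^2\lesssim\sigma^2\la dE(\sigma)f,f\ra$. Plancherel's theorem in $t$ and Minkowski's inequality then give $\|e^{itP}P^{-1}\chi(P)f\|_{L^a_zL^2_t}\lesssim\|f\|_2$. Bernstein's inequality in $t$ turns $L^2_t$ into $L^a_t$.
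\end{proof}

Write $\delta_hy=y(\cdot+h)-y$. Suppose that $\|y\|_a\le1$ and $\|\delta_hy\|_a\le h^s$ for $0<h\le1$, where $0<s\le1/2$. Then $\|\varphi(D_t/\lambda)y\|_a\lesssim\lambda^{-s}$, and Bernstein's inequality gives, for every interval $I$,
\begin{equation}\label{short}
\|y\|_{L^a(I\times M)}\lesssim|I|^{s'},\qquad 0<s'\le s,\quad s'<1/a .
\end{equation}

For $1<p\le q-1$ and a bounded function $\zeta(t)$, consider on $\R\times M$ the equation
\begin{equation}\label{Duh}
u=\ul-\Box^{-1}\big(1_{t\ge0}\,\zeta\,|u|^{p-1}u\big).
\end{equation}
By \eqref{Str}, the usual contraction argument applies on each interval where the $L^{p+1}$ norm is small. Hence $L^{p+1}$ solutions are unique. Moreover, if \eqref{Duh} has a solution in $L^{p+1}(\R\times M)$, then it has one for every coefficient close to $\zeta$ in $L^\infty$, depending continuously on the coefficient. The required closeness depends only on $\|u\|_{p+1}$ and $\|\zeta\|_\infty$.

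\begin{lemma}\label{lem:pers}
Let $\zeta$ be bounded and Lipschitz, let $1/2<\mu\le1$, and let $u\in L^{p+1}(\R\times M)$ solve \eqref{Duh} with $u[0]\in\cH^\mu$. Then $u[\cdot]\in C(\R;\cH^\mu)$, and $u$ scatters in $\cH^\mu$.
\end{lemma}

\begin{proof}
Put $a=p+1$, $s=\mu-\frac12$ and $f=1_{t\ge0}\zeta|u|^{p-1}u$. Since $s\le\frac12<p/a$, we can choose $s'\le s$ with $s/p<s'<1/a$. Let
\[
\omega(h)=\|\delta_h\ul[0]\|_{\cH^{1/2}}+h^{ps'} .
\]
Then $\omega(h)\lesssim h^s$ and $\int_0^1\omega(h)^2h^{-1-2s}dh<\infty$.

For small $h$, \eqref{Str} and \eqref{short} give
\[
\|u\|_{L^a([0,h]\times M)}\le2\|\ul\|_{L^a([0,h]\times M)}\lesssim h^{s'}.
\]
Hence $\delta_hf$ is the sum of a term bounded by $C(|u|+|u(\cdot+h)|)^{p-1}|\delta_hu|$ and a term of size $O(h^{ps'})$ in $L^{a'}$. Splitting $\R$ into finitely many intervals and using \eqref{Str}, we obtain $\|\delta_hu\|_a+\|\delta_hf\|_{a'}\lesssim\omega(h)$.

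Now \eqref{short} applies to $u$. So for every interval $I$,
\[
\|\delta_h(1_If)\|_{a'}\lesssim\min\big(\omega(h),\|1_If\|_{a'}\big).
\]
Let $f_I=\int_Ie^{-itP}P^{-1/2}f\,dt$. By the spectral theorem and \eqref{Str},
\begin{align*}
\|\la P\ra^sf_I\|_2^2&\lesssim\|f_I\|_2^2+\int_0^1\|(e^{ihP}-1)f_I\|_2^2\frac{dh}{h^{1+2s}}\\
&\lesssim\|1_If\|_{a'}^2+\int_0^1\min\big(\omega(h),\|1_If\|_{a'}\big)^2\frac{dh}{h^{1+2s}} .
\end{align*}
This tends to zero with $\|1_If\|_{a'}$. The same holds for $e^{itP}$, and the lemma follows.
\end{proof}

\subsection{The weighted inhomogeneous estimate}
Fix constants $c_0\in(0,1)$ and $C_0\geq1$. Let $N$ be large, let $N^{-1}\le\ep\le1$, and let $A\ge0$ satisfy
\begin{equation}\label{Ahyp}
[A]\le\ep N,\qquad\|A\|_1\le N^{C_0},\qquad A(t,z)\le C_0\la N(t-t')\ra^2A(t',z).
\end{equation}
Define
\begin{gather*}
\|y\|_X=\|y\|_q+\ep^{-\theta/2}\|A^{\theta/2}y\|_2,\\
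\|f\|_{X'}=\inf\big\{\|f_1\|_{q'}+\ep^{\theta/2}\|f_2\|_2:\ f=f_1+A^{\theta/2}f_2\big\}.
\end{gather*}
Then $|\iint fy|\le\|f\|_{X'}\|y\|_X$ and $\|A^\theta y\|_{X'}\le\ep^\theta\|y\|_X$. By the last condition in \eqref{Ahyp}, $S_\lambda$ and $N^{-1}\partial_tS_\lambda$ are bounded on $X$ and on $X'$ for $c_0N\le\lambda\le N$.

\begin{proposition}\label{prop:X}
For $c_0N\le\lambda\le N$ and $1/2\leq\mu\leq1$,
\begin{gather*}
\|(1-S_\lambda)\ul\|_X\lesssim N^{\frac12-\mu}\|u[0]\|_{\cH^\mu},\\
\|(1-S_\lambda)\Box^{-1}f\|_X\lesssim(\log N)\|f\|_{X'} .
\end{gather*}
\end{proposition}

\begin{proof}
Let $\Pi=1_{(\lambda/2,\infty)}(P)$. Summing Proposition \ref{prop:dyadic} over dyadic frequencies $\gtrsim N$ and using \eqref{Str}, we find
\begin{equation}\label{homX}
\|e^{itP}P^{-1/2}\Pi f\|_X\lesssim\|f\|_2 .
\end{equation}
Since $(1-S_\lambda)\ul=(1-\chi(P/\lambda))\ul$, this proves the first estimate. For the second we treat $\Pi$ and $1-\Pi$ separately.

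$\bullet$ \emph{The part $\Pi$.} By \eqref{homX}, convolution with $P^{-1}\sin(tP)\Pi$ over the whole line maps $X'$ to $X$. The Christ--Kiselev lemma gives the corresponding retarded estimates, except for the one between the two weighted $L^2$ spaces. It therefore remains to show that
\begin{equation}\label{ww}
\|A^{\theta/2}\Box^{-1}\Pi A^{\theta/2}\|_{L^2\to L^2}\lesssim\ep^\theta\log N .
\end{equation}
Split $\R$ into $2^L$ consecutive intervals $I$ with $\|A\|_{L^1(I\times M)}\le\ep$, where $L\lesssim\log N$. By repeated bisection, $\{t'<t\}$ is the union of $L$ families of rectangles and of the triangles $\{t'<t\}\cap I^2$. Within one family the rectangles have disjoint projections on each axis. So each family contributes $O(\ep^\theta)$, by the non-retarded estimate. On each triangle, H\"older's inequality and the $L^{q'}\to L^q$ bound give $O(\ep^\theta)$, and the triangles also have disjoint projections. This proves \eqref{ww}.

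$\bullet$ \emph{The part $1-\Pi$.} The operator $(1-S_\lambda)\Box^{-1}(1-\Pi)$ is the multiplier
\[
(1-\chi(\xi/\lambda))\,(P^2-\xi^2)^{-1}\,1_{[0,\lambda/2]}(P),
\]
where $\xi$ is dual to $t$. It is convolution with an operator $k(t,P)$, where $|k(t,\sigma)|\lesssim N^{-1}\la Nt\ra^{-2}1_{\sigma\le N}$. The embedding $H^{n/(n+1)}\subset L^q$ gives
\[
\|k(t,P)\|_{L^{q'}\to L^q}\lesssim N^{2/q}\la Nt\ra^{-2}.
\]
By Young's inequality, the operator maps $L^{a'}_tL^{q'}_z$ to $L^b_tL^q_z$ with norm $O(N^{2/q-1/a-1/b})$, for $a,b\in\{2,q\}$. Since $\int A(t,z)\,dz\le\ep N$, we have $\|y\|_X\le\|y\|_q+N^{\theta/2}\|y\|_{L^2_tL^q_z}$, together with the dual inequality. As $\theta/2=1/2-1/q$, the operator is bounded from $X'$ to $X$.
\end{proof}

\section{The Morawetz estimate}

In this section (C) is assumed, $p$ is as in Theorem \ref{thm:energy}, and $F(u)=|u|^{p-1}u$. By \eqref{PS}, $F(u)\in L^2$ whenever $Pu\in L^2$. We prove the following inhomogeneous form of \eqref{mor}.

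\begin{proposition}\label{prop:mor}
Let $I$ be a compact interval, and let $u[\cdot]\in C(I;\cH^1)$ solve $\Box u+F(u)=f$. Then $\iint_{I\times M}|u|^{p+1}\le C(M,p)\,\cE$, where
\[
\cE=\sup_{t\in I}\|u[t]\|_{\cH^1}^2+\iint_{I\times M}\big(|f|^2+|f|(|\nabla u|+|u|)\big).
\]
\end{proposition}

\subsection{A multiplier}
Let $r\ge1$ be a smooth function on $M$ equal to $-\log x$ near infinity. Choose $r_0$ so that on $\{r\ge r_0\}$ we have $|\nabla r|=1$ and $\nabla^2r\ge\frac12(g-dr^2)$. Recall that $\Delta r-2\rho=O(e^{-r})$, with all derivatives. Put
\[
Du=\nabla u+\rho u\nabla r=e^{-\rho r}\nabla(e^{\rho r}u).
\]
Then $H=D^*D+W$, where $W=\rho\Delta r-\rho^2|\nabla r|^2-\rho^2=O(e^{-r})$.

Near infinity, the measure $dm=e^{-2\rho r}dz$ is comparable to a product of $dr$ and a measure on the boundary. We apply the one-dimensional Hardy inequality to $e^{\rho r}u$. For each $\epsilon>0$ this gives a compact set $K$ such that
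\begin{equation}\label{Hardy}
\int e^{-r/2}u^2\le\epsilon\int e^{-r/4}|Du|^2+C_\epsilon\int_Ku^2 .
\end{equation}
Together with \eqref{PS}, it follows that $\|Du\|_2+\|e^{-r/4}u\|_2\sim\|Pu\|_2$. Cutting off with $\chi(r/R)$ shows that every $u\in H^1_{\rm loc}$ with $Du\in L^2$ is a limit of test functions in this norm.

Fix $\nu=\frac{p-1}{4(p+1)}$. For $0\le R\le\infty$ let $a_R(r)=e^{\nu r}/(1+e^{\nu(r-R)})$. Both $a_R$ and $a_R'$ increase with $R$, and
\[
\tfrac12\le a_R\le e^{\nu R},\qquad\tfrac\nu4e^{-\nu r}\le a_R'\le\nu a_R .
\]
For $\alpha\ge0$ define
\[
\cB_R(t)=\int_M\Big(a_R'\,(u_t^2+|Du|^2)+e^{-r/2}u^2+\alpha a_R|u|^{p+1}\Big)dz .
\]

\begin{lemma}\label{lem:mult}
Let $u[\cdot]\in C(I;\cH^1)$ solve $\Box u+\alpha F(u)=f\in L^2(I\times M)$, and let $R<\infty$. There is a function $\cM_R(t)$ with $|\cM_R|\le C\min(\cB_\infty,e^{\nu R}\|u[t]\|_{\cH^1}^2)$ and
\begin{equation}\label{multineq}
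\frac d{dt}\cM_R+c\,\cB_R\le C\int_Ku^2+Ce^{\nu R}\int|f|(|\nabla u|+|u|).
\end{equation}
The compact set $K$ and the constants $c,C>0$ depend only on $M$ and $p$.
\end{lemma}

\begin{proof}
Let $\psi_0$ be strictly convex near $\{r\le r_0+2\}$. Let $\chi_1(r)$ be smooth and nondecreasing, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge r_0+1$. Let $\chi_0$ equal $1$ for $r\le r_0+1$ and $0$ for $r\geq r_0+2$. Set
\[
\psi=\int_{r_0}^{r}\chi_1a_R\,dr'+\epsilon_0\chi_0\psi_0 .
\]
The first term is convex, and for $r\ge r_0+1$ its Hessian is at least $a_R'dr^2+\frac12a_R(g-dr^2)$. So for small $\epsilon_0$, uniformly in $R$, we have $\nabla^2\psi\ge cg$ on $\{r\le r_0+2\}$. Outside this set, $\nabla^2\psi\ge a_R'g$ and $\Delta\psi\ge a_R/2$.

Let $b=b_0(r)a_R'$, where $b_0$ increases from a small positive constant on $\{r\le r_0+2\}$ to $1/2$ on $\{r\ge r_0+3\}$. Then
\begin{equation}\label{pos}
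b\gtrsim a_R',\qquad\nabla^2\psi-bg\gtrsim a_R'g,\qquad\frac{p-1}{2(p+1)}\Delta\psi-b\gtrsim a_R .
\end{equation}

Let $\operatorname{div}_m$ and $\Delta_m$ be the divergence and the Laplacian for the measure $dm$. The function $y=e^{\rho r}u$ solves
\[
y_{tt}-\Delta_my+Wy+\alpha e^{-(p-1)\rho r}F(y)=e^{\rho r}f .
\]
We pair this equation in $L^2(dm)$ with $\nabla\psi\cdot\nabla y+ky$, where $k=\frac12\Delta_m\psi-b$. With $\cM_R=\int u_t(\nabla\psi\cdot Du+ku)$, integration by parts gives
\begin{multline*}
\frac d{dt}\cM_R+\int\Big(bu_t^2+(\nabla^2\psi-bg)(Du,Du)+Zu^2\Big)\\
+\alpha\int\Big(\frac{p-1}{2(p+1)}\Delta\psi-b\Big)|u|^{p+1}=\int f(\nabla\psi\cdot Du+ku),
\end{multline*}
where $Z=-\frac12\Delta_mk+kW-\frac12\operatorname{div}_m(W\nabla\psi)$. The identity is justified by approximation, since $\Box u\in L^2$ and $|u|^{p+1}\in W^{1,1}$.

For $r\ge r_0+3$ we have $k=\frac12a_R(\Delta r-2\rho)$. Hence $|k|+|Z|\lesssim e^{-r}a_R\le e^{-r/2}$ on $M$. The lemma now follows from \eqref{pos} and \eqref{Hardy}.
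\end{proof}

\subsection{Carleman estimates and a Liouville theorem}
For a function $\phi$ on $M$, write $L_\phi=e^\phi\Box e^{-\phi}$. The next lemma is a variant of the classical estimates for pseudoconvex weights \cite[Chapter 28]{Ho}.

\begin{lemma}\label{lem:Carl}
Let $w\in H^1(\R\times M)$.

{\rm(a)} There are $R_0$ and $C$ such that, if $\beta\ge\nu/2$ and $w$ is supported in $\{r\ge R_0\}$, then $\|w\|_{H^1}+\beta\|w\|_2\le C\|L_{\beta r}w\|_2$.

{\rm(b)} Let $\psi_0$ be strictly convex near a compact set $K'$. If $\beta$ is large and $w$ is supported in $\R\times K'$, then $\beta^{1/2}\|w\|_{H^1}\le C\|L_{\beta\psi_0}w\|_2$, with $C$ independent of $\beta$.
\end{lemma}

\begin{proof}
By cutting off and Friedrichs' lemma we may take $w\in C_c^\infty$. Write $L_\phi=L_++L_-$, where $L_+=\Box-|\nabla\phi|^2$ and $L_-=2\nabla\phi\cdot\nabla+\Delta\phi$. Integration by parts gives
\begin{multline}\label{C1}
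\|L_\phi w\|_2^2=\|L_+w\|_2^2+\|L_-w\|_2^2\\
+\iint\Big(4\nabla^2\phi(\nabla w,\nabla w)+\big(4\nabla^2\phi(\nabla\phi,\nabla\phi)-\Delta^2\phi\big)w^2\Big)
\end{multline}
and
\begin{equation}\label{C2}
\|w_t\|_2^2+\||\nabla\phi|w\|_2^2=\iint w\,Hw-\iint w\,L_+w .
\end{equation}

(a) Here $L_-w=2\beta\,\nabla r\cdot Dw+O(\beta e^{-r})w$. This controls the radial component of $Dw$, and the Hessian term in \eqref{C1} controls the others. Thus
\[
\|L_+w\|_2^2+\|Dw\|_2^2\lesssim\|L_\phi w\|_2^2+e^{-R_0}\beta^2\|w\|_2^2 .
\]
By \eqref{C2} and $H=D^*D+W$, the same bound holds for $\|w_t\|_2^2+\beta^2\|w\|_2^2$. We absorb the last term by taking $R_0$ large.

(b) Now \eqref{C1} gives
\[
\|L_+w\|_2^2+\beta\|\nabla w\|_2^2+\beta^3\||\nabla\psi_0|w\|_2^2\lesssim\|L_\phi w\|_2^2+\beta\|w\|_2^2 .
\]
Since $\|w\|_2^2\lesssim\iint(\Delta\psi_0)w^2\le2\|\nabla w\|_2\||\nabla\psi_0|w\|_2$, the left side controls $\beta^2\|w\|_2^2$, and the error is absorbed. Finally, \eqref{C2} gives $\|w_t\|_2^2\le\|\nabla w\|_2^2+\|L_+w\|_2\|w\|_2$.
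\end{proof}

We shall use the standard local energy inequality. If $\Box U+\alpha F(U)=f$, then with a constant independent of $t,z$ and $\alpha\geq0$,
\begin{multline}\label{LE}
\int_{B(z,1)}(U_t^2+|\nabla U|^2+U^2)(t)\\
\lesssim\int_{t-1}^t\int_{B(z,2)}\big(U_t^2+|\nabla U|^2+U^2+\alpha|U|^{p+1}+f^2\big).
\end{multline}

\begin{lemma}\label{lem:Liou}
Let $\alpha\ge0$, and let $U[\cdot]\in L^\infty_{\rm loc}(\R;H^1_{\rm loc}\times L^2_{\rm loc})$ solve $\Box U+\alpha F(U)=0$. If $\int\la t\ra^{-2}\cB_\infty(t)\,dt<\infty$, then $U=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: uniform localization.} Apply the energy identity with the cutoff $\chi(r/R)$ and let $R\to\infty$. This shows that the energy of $U$ is finite and constant. Thus $F(U)\in L^\infty_tL^2_z$, and $U[\cdot]$ is bounded and continuous in $\cH^1$.

Integrate \eqref{multineq} against $e^{-\gamma\la t-t_0\ra}$ and let $R\to\infty$. We get
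\[
c\int e^{-\gamma\la t-t_0\ra}\cB_\infty\le C_{U,\gamma}+C\gamma\int e^{-\gamma\la t-t_0\ra}\cB_\infty .
\]
The integrals are finite. Taking $\gamma$ small gives $\sup_{t_0}\int_{t_0}^{t_0+1}\cB_\infty<\infty$. If $\alpha>0$, then \eqref{LE} and H\"older's inequality show that $\sup_t\|U(t)\|_{H^1(B(z,1))}\to0$ as $z\to\infty$.

Fix $h>0$ and put $y=\delta_hU=\int_t^{t+h}U_t$. Then $e^{\nu r/2-\gamma\la t\ra}y\in H^1(\R\times M)$ for every $\gamma>0$. Moreover $\Box y=-Vy$, where $|V|\lesssim\alpha(|U|+|U(\cdot+h)|)^{p-1}$. The embedding $H^1\subset L^{2p}$ on unit balls gives
\begin{equation}\label{V}
\|Vw\|_2\le C_U\|w\|_{H^1}.
\end{equation}
The constant can be made as small as we like for $w$ supported in $\{r\ge R_1\}$, by taking $R_1\geq R_0$ large.

\emph{Step 2: $y$ vanishes near infinity.} Let $\chi_2(r)$ equal $0$ for $r\le R_1$ and $1$ for $r\ge R_1+1$. Suppose that $e^{(\beta-\gamma)r-\gamma\la t\ra}y\in H^1$ for some $\beta\geq\nu/2$. Put
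\[
\vartheta=-\gamma\la t\ra-\gamma\log(1+e^{r-R}),\qquad w=e^{\beta r+\vartheta}\chi_2y\in H^1 .
\]
The first and second derivatives of $\vartheta$ are $O(\gamma)$, uniformly in $R$. Hence
\[
L_{\beta r}w=-Vw+O(\gamma)\big(|\nabla_{t,z}w|+(1+\beta)|w|\big)+e^{\beta r+\vartheta}[\Box,\chi_2]y .
\]
Fix $\gamma$ small and $R_1$ large, independently of $\beta$. By Lemma \ref{lem:Carl}(a) the first two terms are absorbed, and $\|w\|_{H^1}\le Ce^{\beta(R_1+1)}$. Letting $R\to\infty$, we get
\[
\|e^{\beta r-\gamma\la t\ra}\chi_2y\|_{H^1}\le Ce^{\beta(R_1+1)} .
\]
By induction this holds for $\beta=\nu/2+j\gamma$, $j\ge1$, with the same constant $C$. So $y=0$ for $r>R_1+1$.

\emph{Step 3: conclusion.} By (C), there is a strictly convex function $\psi_0$ near $K'=\{r\le R_1+1\}$. Let $w=e^{\beta\psi_0-\la t\ra}y$. By \eqref{V}, $\|L_{\beta\psi_0}w\|_2\le C\|w\|_{H^1}$ with $C$ independent of $\beta$. Lemma \ref{lem:Carl}(b) then forces $y=0$.

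As $h$ was arbitrary, $U$ is independent of $t$. Pairing $HU+\alpha F(U)=0$ with $U$ gives $PU=0$, and $U=0$ by \eqref{PS}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mor}}
By Lemma \ref{lem:mult} with $R=0$, it suffices to show that $\iint_{I\times K}u^2\le C\cE$. If this fails, there are solutions $u_j$ on intervals $I_j$, with sources $f_j$, such that
\[
\Theta_j:=\iint_{I_j\times K}u_j^2>j\,\cE_j .
\]
Choose $R_j$ with $e^{\nu R_j}=j$. By \eqref{multineq}, the function $\omega_j(t)=\cB_{R_j}(t)+j\|f_j(t)\|_2^2$ satisfies $\int_{I_j}\omega_j\lesssim\Theta_j$.

Let $m_j(t)=\int_t^{t+1}\int_Ku_j^2$. Let $I_j'$ be the set of points of $I_j$ at distance at least $\sqrt j$ from the endpoints. Since $\int_Ku_j(t)^2\lesssim\cE_j$, we have $\int_{I_j'}m_j\ge\Theta_j/2$ for large $j$. By Fubini's theorem there is $t_j\in I_j'$ with
\begin{equation}\label{select}
m_j(t_j)>0,\qquad\int_{I_j}\la t-t_j\ra^{-2}\omega_j(t)\,dt\le Cm_j(t_j).
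\end{equation}

Set $U_j=m_j(t_j)^{-1/2}u_j(t_j+\cdot)$ and $\alpha_j=m_j(t_j)^{(p-1)/2}$. Then $\iint_{[0,1]\times K}U_j^2=1$, and \eqref{select} gives $\alpha_j\iint_{[0,1]\times K}|U_j|^{p+1}\le C$. By H\"older's inequality, \emph{the sequence $\alpha_j$ is bounded}, however large the energies of the $u_j$ may be.

By \eqref{select} and \eqref{LE}, $U_j[\cdot]$ is bounded in $L^\infty_{\rm loc}(H^1_{\rm loc}\times L^2_{\rm loc})$, and $\Box U_j+\alpha_jF(U_j)\to0$ in $L^2_{\rm loc}$. Along a subsequence, $\alpha_j\to\alpha$, and $U_j\to U$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}\cap L^p_{\rm loc}$. By \eqref{select} and lower semicontinuity, $U$ satisfies the hypotheses of Lemma \ref{lem:Liou}. But $\iint_{[0,1]\times K}U^2=1$, a contradiction. \qed

\section{The a priori estimate for rough solutions}

In this section $(n,p)$ is $(3,3)$ or $(2,5)$. Thus $q=p+1$, $\theta=(p-1)/q$, and the nonlinearity is $u^p$.

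\subsection{The truncated problem}
Fix $0<s<1/q$ and data with norm $\Xi=\|u[0]\|_{\cH^{1/2+s}}$. Let $N\ge(1+\Xi)^{4/s}$ be large, and put
\[
\ep=N^{-s/4},\qquad\tau=(\ep N)^{-1}\le N^{-3/4}.
\]
Then $\Xi\le\ep^{-1}$. Using \eqref{Str} and \eqref{short}, we get
\begin{equation}\label{data}
\Xi N^{-s}\le\ep^3,\qquad\|\ul\|_{L^q([-\tau,0]\times M)}\lesssim\Xi\tau^s\le\ep^2 .
\end{equation}

Let $B\ge2$ be an absolute constant, to be chosen in Section \ref{sec:last}. Fix integers $m,J\geq2$, depending only on $s$ and $B$, with
\[
\ep^m\le N^{-8B},\qquad\ep^{(J-1)\theta/2}\le N^{-4B-2}.
\]
Implicit constants may depend on $M$, $s$ and $B$, but not on $N$, on the data, or on the time $T$ below.

Let $\zeta_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $T\ge-\tau$ set
\[
\zeta(t)=\zeta_0(t/\tau)^m\,\zeta_0((T-t)/\tau)^m,\qquad\bar\zeta=\zeta+\ep^m .
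\]
Suppose that \eqref{Duh}, with this $\zeta$, has a solution $u=u^T\in L^q(\R\times M)$. Then
\[
\Box u+\zeta u^p=f_0,\qquad f_0=1_{t<0}\,\zeta\,\ul^p,\qquad\|f_0\|_{q'}\lesssim\ep^2 .
\]
Write $S=S_N$ and $\omega_N(t)=N\la Nt\ra^{-2}$, and define
\[
v=Su,\qquad w=u-v,\qquad A=\omega_N*_t(\bar\zeta|v|^q).
\]

\begin{proposition}\label{prop:boot}
Assume that either $T\le N$ or {\rm(C)} holds. If
\begin{equation}\label{hyp}
\|u\|_q\le N^B,\qquad[A]\le\ep N,\qquad\|w\|_q^q\le\ep,
\end{equation}
then
\begin{equation}\label{concl}
\|u\|_q\lesssim N^{B-1},\qquad[A]\lesssim\ep^2N,\qquad\|w\|_q\lesssim\ep .
\end{equation}
\end{proposition}

The proof takes up the rest of the section. By \eqref{hyp}, $A$ satisfies \eqref{Ahyp}, and $X,X'$ will refer to this weight.

The function $\zeta^{1/m}$ has Lipschitz constant $O(\ep N)$. Hence $\bar\zeta(t)\lesssim\la N(t-t')\ra^m\bar\zeta(t')$. If $\mathcal K$ is an operator in $t$ whose kernel is $O(N\la N(t-t')\ra^{-l})$ for every $l$, H\"older's inequality therefore gives
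\begin{equation}\label{ptw}
\bar\zeta\,|\mathcal Kv|^q\lesssim A .
\end{equation}
As $v=S_{2N}v$, this applies to $v$ and to $N^{-j}\partial_t^jv$.

\subsection{High time frequencies}
For $0\le j\le J$ put
\[
\lambda_j=100^{-j}N,\qquad\ell_j=S_{\lambda_j}u,\qquad y_j=u-\ell_j,\qquad x_j=\|y_j\|_X .
\]
Thus $y_0=w$. For $j\geq1$ we have $\ell_j=S_{\lambda_j}v$, so \eqref{ptw} applies to $\ell_j$. Let $\zeta^\flat=S_{\lambda_J}\zeta$. Since $\zeta$ is smooth at the scale $\tau$,
\begin{equation}\label{flat}
\|\partial_t^i(\zeta-\zeta^\flat)\|_\infty\lesssim N^i\ep^m,\qquad|\zeta^\flat|\lesssim\bar\zeta .
\end{equation}
In particular $f^\flat=f_0+(\zeta^\flat-\zeta)u^p$ satisfies $\|f^\flat\|_{q'}\lesssim\ep^2$.

For $j<J$, the spectrum of $\zeta^\flat\ell_{j+1}^p$ lies in $\{|\xi|\le12\lambda_{j+1}\}$, so $1-S_{\lambda_j}$ annihilates it. Therefore
\[
y_j=(1-S_{\lambda_j})\ul+(1-S_{\lambda_j})\Box^{-1}\big(f^\flat-\zeta^\flat(u^p-\ell_{j+1}^p)\big).
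\]
Since $u=v+w$, \eqref{ptw} gives
\[
|\zeta^\flat(u^p-\ell_{j+1}^p)|\lesssim(A^\theta+|w|^{p-1})|y_{j+1}| .
\]
By \eqref{hyp}, the $X'$ norm of the right side is $O(\ep^\theta x_{j+1})$. Proposition \ref{prop:X} and \eqref{data} now yield
\[
x_j\lesssim(\log N)(\ep^2+\ep^\theta x_{j+1})\lesssim\ep+\ep^{\theta/2}x_{j+1}.
\]
H\"older's inequality gives the crude bound $x_J\lesssim\|u\|_q(1+\ep^{-\theta/2}\|A\|_1^{\theta/2})\lesssim N^{3B+1}$. Iterating, and using the choice of $J$, we obtain
\begin{equation}\label{x}
x_0+x_1\lesssim\ep .
\end{equation}
This contains the last bound in \eqref{concl}.

\subsection{The flux of the low time frequencies}
From now on $\ell=\ell_1$ and $y=y_1$, so that $u=\ell+y$ and $v=\ell+Sy$. The function $v$ solves
\[
\Box v+\zeta v^p=G:=G_0+Sf_0+G_*,
\]
where
\[
G_0=\zeta^\flat v^p-S(\zeta^\flat u^p),\qquad G_*=(\zeta-\zeta^\flat)v^p-S((\zeta-\zeta^\flat)u^p).
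\]

We first check that $v$ has finite energy. We have $v=\chi(P/N)\ul-\Box^{-1}S(1_{t\ge0}\zeta u^p)$. The source here is a Schwartz function of $t$ with values in $L^{q'}\subset H^{-1}$. One integration by parts in Duhamel's formula shows that $v[\cdot]$ is smooth and bounded with values in $\cH^1$. It also shows that the Duhamel term tends to zero in $\cH^1$ as $t\to-\infty$. By \eqref{data},
\begin{equation}\label{E0}
\lim_{t\to-\infty}\|v[t]\|_{\cH^1}^2\lesssim\Xi^2N^{1-2s}\le\ep^2N .
\end{equation}

Since $H\ge0$, there is a smooth function $\Phi>0$ with $H\Phi=0$ \cite{FS}. With $D_\Phi v=\Phi\nabla(v/\Phi)$ we have $H=D_\Phi^*D_\Phi$. This provides a nonnegative energy density,
\[
e=\tfrac12(v_t^2+|D_\Phi v|^2)+\tfrac1q\zeta|v|^q .
\]
Choose $\Psi$ increasing from $0$ to $1$, such that $\Psi'$ is a Schwartz function that is positive on $[-1,1]$ and has Fourier support in $[-\frac12,\frac12]$. For a $1$-Lipschitz function $\phi$, set $\psi=\Psi(N(\phi(z)-t))$. Then $|\nabla\psi|\le-\psi_t$, and
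\[
\frac d{dt}\int\psi e=\int\big(\psi_te-v_t\,D_\Phi v\cdot\nabla\psi\big)+\frac1q\int\psi\zeta'|v|^q+\int\psi Gv_t .
\]
Integrating in $t$ and using \eqref{E0}, we get
\begin{equation}\label{flux}
\iint|\psi_t|\,\zeta|v|^q\lesssim\ep^2N+\iint(\zeta')_+|v|^q+\Big|\iint\psi Gv_t\Big| .
\end{equation}
If $\phi$ is constant, the same bound holds for $\iint|\psi_t|e$. We claim that the right side of \eqref{flux} is $O(\ep^2N)$.

$\bullet$ \emph{The cutoff terms.} The function $(\zeta')_+$ is $O(\ep N)$ and is supported in $[-\tau,0]$, where $v=\ul-w$. Its contribution is $O(\ep^{1+q}N)$, by \eqref{data} and \eqref{x}. Next, \eqref{ptw} applies to $N^{-1}S(\psi v_t)$. Since $\tau[A]\le1$,
\[
\Big|\iint f_0\,S(\psi v_t)\Big|\lesssim N\|\ul\|_{L^q([-\tau,0]\times M)}^p(\tau[A])^{1/q}\lesssim\ep^2N .
\]
Finally, $\|G_*\|_{q'}\|v_t\|_q\lesssim\ep^mN^{qB+1}\le1$.

$\bullet$ \emph{The part of $G_0$ linear in $y$.} Write
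\[
(\ell+y)^p=\ell^p+p\ell^{p-1}y+Q(y),\qquad|Q(y)|\lesssim|\ell|^{p-2}y^2+|y|^p,
\]
and let $b=p\zeta^\flat\ell^{p-1}$. As $S(\zeta^\flat\ell^p)=\zeta^\flat\ell^p$, we have $G_0=G_1+G_2$, where
\begin{align*}
G_1&=bSy-S(by)=(1-S)(by)-bw,\\
G_2&=\zeta^\flat Q(Sy)-S(\zeta^\flat Q(y)).
\end{align*}
The spectrum of $b$ lies in $\{|\xi|\le N/10\}$, so that of $G_1$ lies in $\{|\xi|\ge0.9N\}$. The spectrum of $\psi\ell_t$ lies in $\{|\xi|\le0.6N\}$. Hence $\iint\psi G_1\ell_t=0$. Since $|b|\lesssim A^\theta$ by \eqref{ptw},
\[
\Big|\iint\psi G_1v_t\Big|\le\|G_1\|_{X'}\|\partial_tSy\|_X\lesssim\ep^\theta Nx_1^2\lesssim\ep^2N .
\]

$\bullet$ \emph{The remaining part of $G_0$.} In the second term of $G_2$ we move $S$ onto $\psi v_t$. Then we apply \eqref{ptw} to $\ell$, $N^{-1}v_t$ and $N^{-1}S(\psi v_t)$. By Young's inequality, $A^{1/q}|y|^p\lesssim A^\theta y^2+|y|^q$. Thus
\[
\Big|\iint\psi G_2v_t\Big|\lesssim N\sum_{\tilde y\in\{y,Sy\}}\iint(A^\theta\tilde y^2+|\tilde y|^q)\lesssim N(x_1^2+x_1^q)\lesssim\ep^2N .
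\]

This proves the claim. Now $\la t\ra^{-2}\lesssim\sum_{j\in\mathbb Z}\la j\ra^{-2}\Psi'(t+j)$. Applying \eqref{flux} to the functions $\phi+j/N$, we conclude that
\[
[A]\lesssim\ep^2N+N\ep^m\|v\|_q^q\lesssim\ep^2N,
\]
which is the second bound in \eqref{concl}. The case of constant $\phi$, together with $v=S_{2N}v$, gives
\begin{equation}\label{Ev}
\sup_t\|v[t]\|_{\cH^1}^2\lesssim N .
\end{equation}

\subsection{The space-time norm}\label{sec:last}
Write $a\preceq b$ if $a\lesssim N^{C}b$, where the exponent $C$ is an absolute constant, independent of $B$ and $s$. Put $\Lambda=1+\|A\|_1^{1/q}$, which is finite. By \eqref{Str} and \eqref{x},
\[
\|u\|_q\lesssim\Xi+\Big(\iint\zeta|u|^q\Big)^{1/q'}\lesssim N+\Lambda^p .
\]
It is therefore enough to prove that $\Lambda\preceq1$. The resulting exponent then determines $B$.

By \eqref{ptw}, $\int\zeta|v(t)|^q\,dz\lesssim[A]\le N$. Hence
\begin{equation}\label{Lam}
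\Lambda^q\lesssim N+\iint_{[0,T]\times M}|v|^q\lesssim N(2+T),
\end{equation}
where the integral is absent if $T\le0$. This settles the case $T\le N$.

Assume now that (C) holds and $T>N$. On $[0,T]$ we have $\zeta=1$ and $\Box v+v^p=G$. For $t\in[0,T]$ put
\[
\kappa(t)=\sum_{i\le2}\|\partial_t^iv(t)\|_q,\qquad\eta(t)=\sum_{i\le2}\|\partial_t^iG(t)\|_{q'} .
\]
We claim that
\begin{equation}\label{ke}
\sup(\kappa+\eta)\preceq1,\qquad\|\kappa\|_{L^q(0,T)}\preceq\Lambda,\qquad\|\eta\|_{L^{q'}(0,T)}\preceq\Lambda^{p-1}.
\end{equation}
The bounds for $\kappa$ follow from \eqref{ptw}. For $\sup\eta$, use that $G=v^p-S(1_{t\ge0}\zeta u^p)$ on $[0,T]$, and that
\[
\omega_N*\int\zeta|u|^q\,dz\lesssim[A]+N\|w\|_q^q\lesssim N .
\]
For the last bound, write $G_0=\zeta^\flat(v^p-\ell^p)-S(\zeta^\flat(u^p-\ell^p))$. By \eqref{ptw} and \eqref{x}, $\|G_0\|_{q'}\lesssim\Lambda^{p-1}$. The spectrum of $G_0+Sf_0$ lies in $\{|\xi|\le12N\}$, so each time derivative costs $O(N)$. Finally, $\|\partial_t^iG_*\|_{q'}\lesssim N^i$ by \eqref{flat}. This proves \eqref{ke}.

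The source $G$ is too rough in space for Proposition \ref{prop:mor}, so we remove it by an elliptic correction. Let
\[
v_1=(1-\Delta_g)^{-1}G,\qquad v_2=v-v_1 .
\]
In our two dimensions, $W^{2,q'}\subset H^1\cap L^q\cap L^{2p}$. Hence $v_1$ and its first two time derivatives are $O(\eta(t))$ in each of these spaces. A direct computation gives
\begin{align}
\Box v_2+v_2^p&=f:=v_2^p-v^p+(1+\rho^2)v_1-\partial_t^2v_1,\label{v2}\\
(1-\Delta_g)v_2&=(1+\rho^2)v-\partial_t^2v-v^p.\label{v2ell}
\end{align}
By \eqref{Ev} and \eqref{PS}, $\|v(t)\|_q+\|v(t)\|_{2p}+\|v_2[t]\|_{\cH^1}\preceq1$. Consequently
\[
\|f(t)\|_2+\|f(t)\|_{q'}\preceq\eta(t).
\]
From \eqref{v2ell} we first get $\|v_2(t)\|_{2p}\lesssim\kappa+\kappa^p\preceq\kappa$. It follows that $\|v^p(t)\|_2\preceq\kappa+\eta$. Using \eqref{v2ell} again, with $H^2\subset W^{1,q}$, we find $\|v_2(t)\|_{W^{1,q}}\preceq\kappa+\eta$.

We now apply Proposition \ref{prop:mor} to \eqref{v2}. By \eqref{ke}, and since $q'<2$ and $(p-1)q'<p$,
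\[
\iint_{[0,T]\times M}|v|^q\preceq1+\int_0^T\big(\eta\kappa+\eta^2+\eta^q\big)\preceq\Lambda^p+\int_0^T\eta^{q'}\preceq\Lambda^p .
\]
With \eqref{Lam} this gives $\Lambda^{p+1}\preceq\Lambda^p$, that is, $\Lambda\preceq1$. Proposition \ref{prop:boot} is proved. \qed

\section{Proof of Theorems \ref{thm:energy} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
By \eqref{PS}, the map $u[t]\mapsto|u|^{p-1}u$ is locally Lipschitz from $\cH^1$ to $L^2$. So there is a unique local solution, and it is global by conservation of energy. Proposition \ref{prop:mor} with $f=0$ gives \eqref{mor}. Scattering follows from Lemma \ref{lem:pers} with $\zeta=1$ and $\mu=1$, and from time reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=\min(\mu-\frac12,\frac1{2q})$, so that $\Xi\le\|u[0]\|_{\cH^\mu}$. Take $N\ge(1+\Xi)^{4/s}$. We also require $N\geq N_0(M,s)$, where $N_0$ is so large that \eqref{concl} implies \eqref{hyp} with strict inequalities. We run a continuity argument in $T$.

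For $T=-\tau$ the coefficient $\zeta$ vanishes on $\{t\ge0\}$, so $u^T=\ul$. By \eqref{Str} and \eqref{data}, $\|u^T\|_q\lesssim N$ and $\|w\|_q\lesssim\ep^3$. Also $[A]\le N\|\bar\zeta|v|^q\|_1\lesssim\ep^2N$. Thus \eqref{concl} holds at $T=-\tau$.

The map $T\mapsto\zeta$ is Lipschitz into $L^\infty$. By the stability statement after \eqref{Duh}, if \eqref{hyp} holds at $T$, then $u^{T'}$ exists for $|T'-T|\le c(N)$ and depends continuously on $T'$ in $L^q$. The three quantities in \eqref{hyp} are then continuous as well; for $[A]$ this follows from $[\omega_N*|a|]\le N\|a\|_1$. Proposition \ref{prop:boot} now shows that $u^T$ exists and satisfies \eqref{hyp} for all $T\le N$, and for all $T$ if (C) holds.

On $[0,T]$ the function $u^T$ solves \eqref{NLW}, and $u^T[\cdot]$ is continuous in $\cH^\mu$ by Lemma \ref{lem:pers}. Since $N$ can be taken arbitrarily large, uniqueness gives a solution $u$ on $[0,\infty)$. The choice $N=\max(N_0,(1+\Xi)^{4/s},T)$ gives \eqref{main1} with $\gamma=4B/s$.

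If (C) holds, take $N=\max(N_0,(1+\Xi)^{4/s})$ and let $T\to\infty$. Then $\|u\|_{L^q([0,\infty)\times M)}\le N^B$, and Lemma \ref{lem:pers} with $\zeta=1$ gives scattering in $\cH^\mu$ as $t\to+\infty$. Negative times are treated by time reversal, and \eqref{main2} follows.
\end{proof}

\end{document}
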